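\documentclass[11pt,reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm,stmaryrd}
\usepackage[parfill]{parskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Sub}{\mathbb{S}}
\newcommand{\Nat}{\mathbb{N}}
\newcommand{\Cantor}{2^{\Nat}}
\newcommand{\dia}{\lozenge}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\fil}[1]{\lfloor #1\rfloor}
\newcommand{\WinA}{\mathrm{Win}_A}
\newcommand{\WinD}{\mathrm{Win}_D}
\newcommand{\lfp}{\mathsf{lfp}\,}
\newcommand{\gfp}{\mathsf{gfp}\,}
\newcommand{\E}{\mathsf{E}}
\newcommand{\U}{\mathcal{U}}
\DeclareMathOperator{\hyp}{hyp}

\title{Stochastic Nondeterminism, Determinacy and Fixed Points}
\author{Claude}
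\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Game logic and the full probabilistic $\mu$-calculus are shown to have a
universally measurable interpretation over every nondeterministic labelled
Markov process with a standard Borel state space and Borel transition
relations. Games on these processes with Borel objectives over countably many
observations are determined. The proofs are in ZFC, and they assume neither
t-measurability nor any countability, compactness or domination of the
players' choices. They rest on a selection theorem which identifies exactly
the Borel transition relations that admit such an interpretation of the
$\mu$-calculus.
\end{abstract}

\maketitle

\section{Introduction}

A nondeterministic labelled Markov process (NLMP) offers in state $s$, for
action $a$, a set $\kappa_a(s)$ of distributions of the next
state~\cite{DSW}. These sets may be uncountable. One asks only for
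\emph{hit-measurability}: the states whose offer meets a given measurable set
of distributions form a measurable set. This takes care of a single
transition, and therefore of a modal logic without iteration.

Game logic~\cite{Parikh} demands more. Two players, Angel and Demon, make the
choices, and games may be composed, dualized and iterated. Doberkat's
stochastic interpretation~\cite{Doberkat} uses effectivity functions with a
parametrized measurability property, called \emph{t-measurability}. Doberkat
and S\'anchez Terraf~\cite{DST} compared the two models over Polish spaces.
They proved that an image-finite kernel generates a t-measurable effectivity
function, and that a kernel with even one uncountable value never does. In
their concluding section they ask for an interpretation of game logic without
t-measurability, and whether this condition can be recovered from lighter
properties of kernels.

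There is a reason to expect trouble. Iteration leads from Borel sets to
analytic and coanalytic ones, about which hit-measurability says nothing. A
choice from an uncountable set is a quantifier over the reals, so the players
appear to climb the projective hierarchy as they alternate, and ZFC does not
prove the sets on its second level measurable. Hence the next probabilistic
transition might have to integrate a nonmeasurable function.

We show that this does not happen. Hit-measurability excludes a certain
configuration from the transition relation, which we call a \emph{grid}. For
Borel transition relations on standard Borel spaces we prove the following.
\begin{enumerate}
\item A relation is grid-free iff, for every well-ordering of its target and
  every measure on its source, the least successor of almost every state is
  among the values of countably many Borel maps
  (Theorem~\ref{selection}). The well-ordering is arbitrary.
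\item If the players move along a grid-free relation, then for every Borel
  objective over countably many observations, either Angel is effective for
  it or Demon is effective for its complement. Both winning regions are
  universally measurable (Theorem~\ref{determinacy}). There is a companion
  for real-valued payoffs (Theorem~\ref{value}).
\item The probabilistic $\mu$-calculus, with arbitrary alternation and all
  monotone Borel connectives, has a universally measurable interpretation iff
  the transition relations are grid-free (Theorem~\ref{logic}). In
  particular, game logic can be interpreted over every Borel NLMP.
\item Given an initial distribution and countably many formulas, a Borel NLMP
  can be pruned to a t-measurable one, without changing the values of these
  formulas on an absorbing set of full measure (Theorem~\ref{prune}).
\end{enumerate}
The last two items answer the two questions quoted above for Borel transition
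relations. Under the continuum hypothesis the restriction to Borel relations
cannot be removed. We also show in ZFC that t-measurability of an effectivity
function does not imply determinacy.

\subsubsection*{Earlier work}
Probabilistic $\mu$-calculi and their games have been developed for finite or
discrete systems~\cite{MM,Mio,MS}. Measurability is delicate even there:
Mio's use of Martin's Axiom~\cite{Mio} was removed in~\cite{GMMS} by means of
Kolmogorov's $\mathcal R$-sets, which are built from countable choices. On
Borel spaces, semianalytic functions handle the choices of one
player~\cite{BS}. Maitra and Sudderth treat two players and limsup payoffs
under compactness and continuity assumptions on one of them~\cite{MS93}.
Martin's determinacy theorem for Blackwell games~\cite{Martin98} was carried
to arbitrary state spaces in~\cite{MS98} in a finitely additive setting, where
measurability of the value is not required. Our selection theorem has its
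ancestors in Purves's theorem on maps which preserve Borel sets~\cite{Purves},
and in the characterization of these maps through universally measurable sets
by Darst and Grzegorek~\cite{Darst,Grz81}. Those results concern the case in
which distinct states have disjoint sets of successors.

\subsubsection*{Outline}
Section~\ref{sec:tools} fixes notation and lists the classical results we use.
Grids and selections are the topic of Section~\ref{sec:grids}, and determinacy
is established in Section~\ref{sec:games}. Section~\ref{sec:logic} applies it
to logic. Section~\ref{sec:limits} tests the hypotheses against examples, and
Section~\ref{sec:concl} says what is left open.

\section{Measures, Kernels and Some Tools}
\label{sec:tools}

\subsection{Notation}
All spaces are standard Borel, and a \emph{measure} is a finite Borel measure.
A \emph{mixture} of countably many measures is a measure whose null sets are
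their common null sets; a suitable weighted sum is one. A set or a function is
\emph{universally measurable} iff it is measurable for the completion of every
measure. We write $\U(S)$ for the universally measurable maps $S\to[0,1]$, and
$\Sub(S)$ for the space of subprobabilities on $S$. Suprema and infima are
taken in $[0,1]$, so $\sup\varnothing=0$ and $\inf\varnothing=1$.

For $R\subseteq S\times X$ and $Z\subseteq X$ put
\[
R(s):=\{x\mid (s,x)\in R\},\qquad R^x:=\{s\mid (s,x)\in R\},\qquad
\dia_RZ:=\{s\mid R(s)\cap Z\neq\varnothing\}.
\]
Call $R$ \emph{hit-measurable} iff $\dia_RZ$ is Borel whenever $Z$ is.

An NLMP on $S$ is a countable family of hit-measurable relations
$\kappa_a\subseteq S\times\Sub(S)$ with Borel sections $\kappa_a(s)$, its
\emph{nondeterministic kernels}. We call it a \emph{Borel NLMP} iff each
$\kappa_a$ is a Borel subset of the product. A simple example on the real line
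is $\kappa(s)=\{\delta_t\mid t\geq s\}$. Here each state offers uncountably
many mutually singular distributions.

An \emph{effectivity function} $P$ assigns to each state an upper closed family
of Borel subsets of $\Sub(S)$. It is \emph{t-measurable} iff
$\{(s,q)\mid H_q\in P(s)\}$ is Borel for each Borel set
$H\subseteq\Sub(S)\times[0,1]$, where $H_q:=\{\nu\mid(\nu,q)\in H\}$. A kernel
$\kappa$ generates the effectivity function $\fil\kappa$ which assigns to $s$
the Borel supersets of $\kappa(s)$.

Let $\lambda$ be a \emph{measure kernel} on $Y$, i.e., a Borel map from $Y$ to
the measures on $Y$, with bounded total mass. A Borel set $G$ is
\emph{absorbing} iff $\lambda(y)(Y\setminus G)=0$ for all $y\in G$. A measure
$m$ is \emph{quasi-invariant} iff $m(B)=0$ implies $\lambda(y)(B)=0$ for
$m$-almost all $y$. Write $\mu\lambda:=\int\lambda(y)\,\mu(dy)$.

\begin{lemma}\label{absorbing}
Every measure is absolutely continuous with respect to a quasi-invariant one.
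If $m$ is quasi-invariant, every $m$-conull set contains an absorbing
$m$-conull Borel set.
\end{lemma}
\begin{proof}
For the first claim take a mixture of $\mu,\mu\lambda,\mu\lambda\lambda,\dots$.
For the second, start from a conull Borel subset $G_0$, put
$G_{n+1}:=\{y\in G_n\mid\lambda(y)(Y\setminus G_n)=0\}$, and intersect these
sets.
\end{proof}

Real-valued functions will be coded by sets. Let $Q:=\mathbb Q\cap[0,1)$, and
fix a probability $\rho$ on $Q$ which charges every point. For $f:Y\to[0,1]$
and $A\subseteq Y\times Q$ put
\[
\hyp f:=\{(y,q)\in Y\times Q\mid f(y)>q\},\qquad
f_A(y):=\sup\{q\mid(y,q)\in A\}.
\]
Both operations are monotone and preserve Borel as well as universal
measurability, and $f_{\hyp f}=f$.

\subsection{The Toolbox}
From~\cite{Kechris} we use freely that injective Borel images of Borel sets are
Borel (15.1), that the measure of a section of a Borel set is a Borel function
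of the parameter (17.25), and that analytic sets are universally measurable
(21.10). We also use two uniformization theorems. By the Jankov--von Neumann
Theorem (18.1), a Borel map has a universally measurable right inverse on its
range. By the Lusin--Novikov Theorem (18.10), a Borel relation with countable
sections is covered by the graphs of countably many Borel maps.

In all our games, a player who has to move but cannot loses.

\begin{theorem}[Martin; see {\cite[20.5]{Kechris}}]\label{martin}
Consider a game of perfect information whose moves come from an arbitrary set,
endowed with the discrete topology. If the infinite plays won by the first
player form a Borel set, then one of the players has a winning strategy.
\end{theorem}

\begin{theorem}[Mycielski~\cite{Mycielski}]\label{mycielski}
Let $m\neq0$ be a nonatomic measure on $Y$, and let $N_i\subseteq Y^{n_i}$ be
countably many sets, null for the respective powers of $m$. There is an
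uncountable Borel set $C\subseteq Y$ such that no tuple of pairwise distinct
points of $C$ lies in any $N_i$.
\end{theorem}

A set is \emph{universally null} iff it is null for every nonatomic measure.

\begin{theorem}[Grzegorek~\cite{Grz80}]\label{grz}
There are two subsets of $\Cantor$ of the same cardinality, one of which is
universally null, while the other one is not universally measurable.
\end{theorem}

\section{Grids and Selections}
\label{sec:grids}

A relation can imitate a projection if continuum many states have continuum
many private successors each. We give this situation a name.

\begin{definition}
A \emph{grid} in $R\subseteq S\times X$ consists of an uncountable Borel set
$P\subseteq S$ and a Borel injection $g:P\times\Cantor\to X$ such that
\[
g(s,b)\in R(t)\iff s=t\qquad(s,t\in P,\ b\in\Cantor).
\]
If there is none, $R$ is \emph{grid-free}.
\end{definition}

Relations with countable sections are grid-free. The next observation is the
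only use we make of hit-measurability. Its proof is the projection argument by
which uncountable kernels are shown in~\cite{DST} not to be t-measurable.

\begin{proposition}\label{hit}
Hit-measurable relations are grid-free.
\end{proposition}
\begin{proof}
Given a grid, take a Borel set $D\subseteq P\times\Cantor$ whose projection to
$P$ is not Borel. Then $g[D]$ is Borel, and $P\cap\dia_Rg[D]$ is this
projection.
\end{proof}

The absence of grids has a strong consequence: almost every state has only
countably many successors which are not shared by a set of states of positive
measure.

\begin{lemma}\label{rare}
Let $R\subseteq S\times X$ be Borel and grid-free, let $\mu$ be a measure on
$S$, and let $W\subseteq S$ be Borel. Put
$Z_W:=\{x\mid\mu(R^x\cap W)=0\}$. Then $Z_W$ is Borel, and $R(s)\cap Z_W$ is
countable for $\mu$-almost all $s\in W$.
\end{lemma}
\begin{proof}
1. The map $x\mapsto\mu(R^x\cap W)$ is Borel, hence so are $Z_W$ and
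$D:=R\cap(W\times Z_W)$. Fix Polish topologies on $S$ and $X$, and a Polish
topology on $D$ which refines the inherited one and has the same Borel sets.
The continuous injections $e:\Cantor\to D$ with constant first component form a
$G_\delta$ subset $E$ of the Polish space $C(\Cantor,D)$. Map $e\in E$ to the
value of its first component. This map is continuous. Since the fibers of $D$
over $S$ are Polish, its range is the set $V$ of those $s$ for which $D(s)$ is
uncountable. So $V$ is analytic.

Assume $\mu(V)>0$. A Jankov--von Neumann inverse $s\mapsto e_s$ is Borel on some
Borel set $V'\subseteq V$ of positive measure. Let $g(s,b)$ be the second
component of $e_s(b)$. Then $g:V'\times\Cantor\to X$ is Borel, it is injective
in $b$, and $g(s,b)\in R(s)\cap Z_W$. Each $s\in V'$ lies in the null set
$R^{g(s,b)}\cap W$, so $\mu$ has no atoms in $V'$.

2. Endow $V'\times\Cantor$ with the product of $\mu$ and the coin tossing
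measure, and write its points as $y_i=(s_i,b_i)$. The sets
\[
\{(y_1,y_2)\mid s_1=s_2\text{ or }b_1=b_2\},\qquad
\{(y_1,y_2,y_3)\mid g(s_1,b_3)\in R(s_2)\}
\]
are null. For the second one this follows from Fubini's Theorem, because
$g(s_1,b_3)\in Z_W$. Take $C$ as in Theorem~\ref{mycielski}, and split it into
disjoint uncountable Borel sets $C_1$ and $C_2$. Let $P$ be the first
projection of $C_1$, and $B$ the second projection of $C_2$. Both projections
are injective on $C$, so $P$ and $B$ are uncountable Borel sets.

If $s\neq t$ are in $P$ and $b\in B$, then $s,t,b$ come from three distinct
points of $C$, hence $g(s,b)\notin R(t)$. Together with $g(t,b')\in R(t)$ for
all $b'$, this also shows that $g$ is injective on $P\times B$. As $B$ is Borel
isomorphic to $\Cantor$, we have found a grid, a contradiction.
\end{proof}

We are ready for the selection theorem.

\begin{theorem}\label{selection}
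These conditions on a Borel relation $R\subseteq S\times X$ are equivalent.
\begin{enumerate}
\item $R$ is grid-free.
\item For each well-ordering $\prec$ of $X$ and each measure $\mu$ on $S$ there
  are countably many Borel maps $r_k:S\to X$ such that
  \[
  \min\nolimits_\prec R(s)\in\{r_k(s)\mid k\in\Nat\}
  \]
  for all $s$ outside a $\mu$-null set for which $R(s)\neq\varnothing$.
\item $\dia_RZ$ is universally measurable whenever $Z$ is.
\end{enumerate}
\end{theorem}
\begin{proof}
(1)$\Rightarrow$(2). Adjoin a greatest element $\infty$ to $X$. Define
$C\subseteq X$ and sets $W_x$ for $x\preceq\infty$ by recursion along $\prec$:
\[
W_x:=S\setminus\bigcup\{R^z\mid z\in C,\ z\prec x\},\qquad
x\in C\iff\mu(R^x\cap W_x)>0\quad(x\in X).
\]
The sets $R^x\cap W_x$ with $x\in C$ are disjoint and have positive measure.
Thus $C$ is countable at each stage, and all $W_x$ are Borel.

Observe that $z\prec x$ implies $z\in Z_{W_x}$. In fact, if $z\in C$, then
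$R^z\cap W_x$ is empty, and otherwise it is contained in the null set
$R^z\cap W_z$.

For each $x\in C\cup\{\infty\}$, Lemma~\ref{rare} and the Lusin--Novikov
Theorem give countably many Borel maps whose values at $s$ cover
$R(s)\cap Z_{W_x}$ for almost all $s\in W_x$. Collect these maps, and add the
constant maps with values in $C$. Now let $R(s)\neq\varnothing$, and let $x$ be
the least element of $(C\cap R(s))\cup\{\infty\}$. Then $s\in W_x$. The least
element of $R(s)$ either equals $x\in C$, or it precedes $x$ and so belongs to
$R(s)\cap Z_{W_x}$. This proves~(2).

(2)$\Rightarrow$(3). Given $Z$ and $\mu$, choose a well-ordering in which $Z$
is an initial segment. Up to a null set, $\dia_RZ$ equals
$\bigcup_k\{s\mid r_k(s)\in R(s)\cap Z\}$, which is $\mu$-measurable.

(3)$\Rightarrow$(1). Let $(P,g)$ be a grid. By Theorem~\ref{grz} there is a
bijection $j$ from a universally null set $U\subseteq\Cantor$ onto a set
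$M\subseteq P$ which is not universally measurable. Put
$\Gamma:=\{(j(b),b)\mid b\in U\}$. Given a measure on $P\times\Cantor$, the set
$U$ is null for its second marginal once the countably many atoms are removed.
Hence $\Gamma$ is the union of a countable set and a null set. So $\Gamma$ and
$g[\Gamma]$ are universally measurable, but $P\cap\dia_Rg[\Gamma]=M$ is not.
\end{proof}

Condition (3) shows that a countable union of grid-free Borel relations is
grid-free. Condition (2) will be needed in a form which can be applied again
after each move.

\begin{corollary}\label{closing}
Let $\lambda$ be a measure kernel and $\mu$ a measure on $Y$. Let countably
many pairs $(R_i,\prec_i)$ be given, where $R_i\subseteq Y\times Y$ is Borel and
grid-free and $\prec_i$ is a well-ordering of $Y$. Then there are an absorbing
$\mu$-conull Borel set $G$ and Borel maps $r_k:Y\to Y$ with
$r_k[G]\subseteq G$ such that
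\[
\min\nolimits_{\prec_i}R_i(y)\in\{r_k(y)\mid k\in\Nat\}
\quad\text{whenever $y\in G$ and $R_i(y)\neq\varnothing$.}
\]
\end{corollary}
\begin{proof}
Put $\mu_0:=\mu$. Given $\mu_n$, choose maps according to
Theorem~\ref{selection} for $\mu_n$ and all $i$, with a common Borel
exceptional set $N_n$. Let $\mu_{n+1}$ be a mixture of $\mu_n$, of
$\mu_n\lambda$, and of the images of $\mu_n$ under all maps chosen so far.
Enumerate all chosen maps as $r_k$. A mixture $m$ of the $\mu_n$ is
quasi-invariant for the kernel
$y\mapsto\lambda(y)+\sum_k2^{-k}\delta_{r_k(y)}$, and $\bigcap_nN_n$ is
$m$-null. Apply Lemma~\ref{absorbing} to this kernel and to the complement of
$\bigcap_nN_n$.
\end{proof}

\section{Determinacy}
\label{sec:games}

We consider games with three kinds of states. In two of them a player selects
a successor. In the third kind a player is effective for certain sets, for
instance for those whose probability exceeds a threshold.

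\begin{definition}\label{arena}
An \emph{arena} consists of a space $Y$ with a Borel partition
$Y_A,Y_D,Y_0$, a grid-free Borel relation $R\subseteq(Y_A\cup Y_D)\times Y$, a
measure kernel $\lambda$ on $Y$ which vanishes at all states outside $Y_0$, and
for each $y\in Y_0$ a family $N(y)$ of Borel subsets of $Y$, such that
\begin{enumerate}
\item[(N1)] if $A\in N(y)$, $B$ is Borel and $\lambda(y)(A\setminus B)=0$, then
  $B\in N(y)$;
\item[(N2)] $\{y\in Y_0\mid A\in N(y)\}$ is universally measurable for each
  Borel set $A$.
\end{enumerate}
An \emph{objective} consists of a Borel \emph{observation} $o:Y\to\Nat$ and a
Borel set $W\subseteq\Nat^\Nat$.
\end{definition}

No parameter occurs in (N2), and the moves along $R$ are not related to
$\lambda$ in any way. The dual families
$\partial N(y):=\{B\text{ Borel}\mid Y\setminus B\notin N(y)\}$ satisfy (N1) and
(N2) as well.

An arena with an objective gives rise to two games. In both of them Angel picks
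the next state from $R(y)$ if $y\in Y_A$, and Demon does so if $y\in Y_D$. An
infinite play $y_0y_1\dots$ is won by Angel iff $(o(y_n))_n\in W$. The games
differ at $y\in Y_0$.
\begin{itemize}
\item In \emph{Angel's game}, Angel offers some $A\in N(y)$, and Demon picks the
  next state from $A$.
\item In \emph{Demon's game}, Demon offers some $B\in\partial N(y)$, and Angel
  picks the next state from $B$.
\end{itemize}
Let $\WinA$ be the set of states from which Angel has a winning strategy in her
game, and $\WinD$ the set from which Demon has one in his.

These regions are disjoint. Each $A\in N(y)$ meets each $B\in\partial N(y)$, so
two winning strategies could be run against each other, giving a play which is
won by both. Theorem~\ref{martin} does not say that the regions cover $Y$. A
strategy which defeats Angel in her game supplies Demon with a set of good
answers, but this set need not contain a \emph{Borel} set which he may offer.

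\begin{definition}
A \emph{pruning} of an arena is given by an absorbing Borel set $G$ and Borel
maps $r_k:G\to G$, $k\in\Nat$. It is the arena on $G$ with
\[
R'(y):=R(y)\cap\{r_k(y)\mid k\in\Nat\},\qquad
N'(y):=\{A\in N(y)\mid A\subseteq G\}.
\]
It \emph{respects} a well-ordering $\prec$ of $Y$ iff
$\min_\prec R(y)\in R'(y)$ whenever $y\in G$ and $R(y)\neq\varnothing$.
\end{definition}

By (N1), the dual of $N'(y)$ in $G$ is
$\{B\in\partial N(y)\mid B\subseteq G\}$, so pruning treats the players alike.

\begin{theorem}\label{determinacy}
For every arena and every objective, $\WinA$ and $\WinD$ are universally
measurable and partition $Y$. Moreover, there are countably many well-orderings
of $Y$ such that each pruning which respects them has the winning regions
$\WinA\cap G$ and $\WinD\cap G$.
\end{theorem}

\subsection{Playing the Least Successor}
Theorem~\ref{selection} speaks about least elements, so we first bring
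strategies into a matching form. The lexicographic argument is modeled on the
construction of best strategies in Moschovakis's Third Periodicity
Theorem~\cite[6E]{Moschovakis}.

\begin{lemma}\label{normal}
There are well-orderings $\prec_c$ of $Y$, indexed by the finite sequences $c$
of observations, with this property. From each $y\notin\WinA$, Demon has a
winning strategy in Angel's game which moves from $z\in Y_D$ to
$\min_{\prec_c}R(z)$, where $c$ lists the observations up to and including that
of $z$.
\end{lemma}
\begin{proof}
1. By Theorem~\ref{martin} we may fix a winning strategy $\tau_y$ for Demon in
Angel's game from each $y\notin\WinA$. Write a position after $n$ rounds as
$(m_0,\dots,m_n)$, where $m_0$ is the initial state and $m_i$ comprises the
moves of round $i$. Let $T$ be the set of positions with $m_0\notin\WinA$ which
are consistent with $\tau_{m_0}$. Well-order all possible entries, and compare
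positions of equal length lexicographically.

Let $p(c,z)$ be the least position in $T$ with observations $c$ and last state
$z$, if there is one. The well-ordering $\prec_c$ first lists those $z$ for
which $p(c\,o(z),z)$ exists, in the order of these positions, and then all
other states in some way.

2. Let $y_n$ be the state and $c_n$ the list of observations after $n$ rounds
of an actual play. Demon sees to it that $p_n:=p(c_n,y_n)$ exists; this is so
for $n=0$. Let $\tau$ be the strategy which belongs to the first entry of
$p_n$.

If $y_n\in Y_A$, Angel's move extends $p_n$ to a position $p'\in T$. If
$y_n\in Y_0$, Demon answers Angel's offer as $\tau$ would at $p_n$, which again
extends $p_n$ to some $p'\in T$. In both cases $p_{n+1}$ exists and
$p_{n+1}\leq p'$. If $y_n\in Y_D$, then $\tau$ proposes some $z\in R(y_n)$,
extending $p_n$ to $p'\in T$. Demon moves instead to
$y_{n+1}:=\min_{\prec_{c_n}}R(y_n)$. By the definition of $\prec_{c_n}$, the
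position $p_{n+1}$ exists, and $p_{n+1}\leq p(c_n\,o(z),z)\leq p'$.

3. So Demon is never stuck, and $p_{n+1}$ without its last entry is at most
$p_n$. Consider an infinite play. For each $i$, the initial segments of length
$i+1$ of $p_i,p_{i+1},\dots$ form a nonincreasing sequence, which is eventually
constant. The limits fit together to an infinite play which is consistent with
one of the strategies $\tau_y$. This play has the same observations as the
actual one, hence Demon wins.
\end{proof}

\subsection{Playing With Sets of Positive Measure}
In a pruning, a suitable measure sees all moves, and we may play with sets of
positive measure in place of states. This is the technique by which Borel game
operations on the integers are shown to preserve regularity properties, see
Schilling and Vaught~\cite{SV}.

\begin{lemma}\label{cells}
The two winning regions of a pruning are universally measurable and cover $G$.
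\end{lemma}
\begin{proof}
1. Extend $N'$ to all of $G$: let $N'(y)$ consist of the Borel subsets of $G$
which meet $R'(y)$ if $y\in Y_A$, and of those which contain $R'(y)$ if
$y\in Y_D$. Then (N1) and (N2) hold throughout $G$ for the kernel
$\lambda'(y):=\lambda(y)+\sum_k2^{-k}\delta_{r_k(y)}$. If Angel can win by
offering members of $N'(y)$ at \emph{all} states, she can win her game: at her
own states she picks a point of $R'(y)$ in the offered set, and at Demon's
states all his moves are in it. The same goes for Demon and $\partial N'$.

Put $\Phi(A):=\{y\in G\mid A\in N'(y)\}$. Let $m$ be a measure on $G$ which is
quasi-invariant for $\lambda'$; absorbing sets refer to $\lambda'$ as well. A
\emph{cell} is a Borel set of positive measure on which $o$ is constant.

2. Given a cell $L_0$, consider this auxiliary game. In round $n$, player I
picks a cell $K_n\subseteq L_n$ and a Borel set $A_n\subseteq G$ with
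$K_n\subseteq\Phi(A_n)$. Then player II picks a cell $L_{n+1}\subseteq A_n$.
Player I wins an infinite run iff the sequence of observations on
$L_0,L_1,\dots$ is in $W$. The game is determined by Theorem~\ref{martin}. We
show that in either case one of the winning regions contains a Borel subset of
$L_0$ of positive measure.

3. Suppose that I has a winning strategy. We build a countable tree of
positions $p$ which are consistent with it, each ending in a move $(K_p,A_p)$
of I. The root is the first move. As children of $p$ take a maximal family of
extensions $p'$ by one move of each player for which the cells $K_{p'}$ are
disjoint. This family is countable. The set
$E_p:=A_p\setminus\bigcup_{p'}K_{p'}$ is null, since otherwise II could play a
cell inside it, and I's answer would contradict maximality.

Let $G'$ be an absorbing conull Borel set which avoids all $E_p$. At a state
$y\in K_p\cap G'$, Angel offers $A_p\cap G'$, which is in $N'(y)$ by (N1). The
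next state lies in $K_{p'}\cap G'$ for a child $p'$, and she continues with
$p'$. An infinite play has the observations of a branch of the tree. So Angel
wins from each point of $K_0\cap G'$.

4. Suppose that II has a winning strategy. This time the positions $p$ of the
tree end in a cell $L_p$, and the root is $L_0$. Consider all extensions $p'$
of $p$ by one round which are consistent with the strategy. Choose as children
countably many of them for which $B_p:=\bigcup_{p'}L_{p'}$ has the largest
possible measure. Then every answer of II at $p$ is contained in $B_p$ up to a
null set.

The set $E_p:=L_p\cap\Phi(G\setminus B_p)$ is measurable by (N2), and it is
null. Otherwise I could play a cell inside $E_p$ together with
$G\setminus B_p$, and II would have to answer with a cell disjoint from $B_p$.
Hence $B_p\in\partial N'(y)$ for $y\in L_p\setminus E_p$. Choose $G'$ as
before. At $y\in L_p\cap G'$, Demon offers $B_p\cap G'$, and he continues with
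a child whose cell contains the next state. He wins from each point of
$L_0\cap G'$.

5. Take a maximal disjoint family of Borel sets of positive measure, each
contained in one of the winning regions. It is countable, and by the preceding
steps its union is conull. As the regions are disjoint, both are
$m$-measurable, and together they are conull. By Lemma~\ref{absorbing} this
carries over to every measure on $G$. Dirac measures show that the regions
cover $G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{determinacy}]
Take the well-orderings of Lemma~\ref{normal}, together with those which the
lemma yields when the players are interchanged. Consider a pruning which
respects all of them, and let Angel have a winning strategy from $y\in G$ in
her game on the pruning.

Assume $y\notin\WinA$, and let this strategy play against Demon's strategy from
Lemma~\ref{normal}. Angel's moves and offers are legal in the full arena.
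Demon's moves are legal in the pruning: at $Y_D$ he chooses least successors,
and at $Y_0$ he chooses from a subset of $G$. Both players win the resulting
play, which is absurd. Hence $y\in\WinA$. The symmetric argument applies to
Demon.

The regions of the pruning cover $G$ by Lemma~\ref{cells}, and $\WinA$ and
$\WinD$ are disjoint. So the regions of the pruning are exactly $\WinA\cap G$
and $\WinD\cap G$. Given a measure $\mu$, Corollary~\ref{closing} provides such
a pruning with $G$ conull. Thus $\WinA$ and $\WinD$ are $\mu$-measurable, and
taking $\mu=\delta_y$ shows that $y$ belongs to one of them.
\end{proof}

\subsection{Real-Valued Payoffs}
Let $Y$, its partition, $R$ and $\lambda$ be as in Definition~\ref{arena}.
Assume that $R(y)\neq\varnothing$ outside $Y_0$, and that at $y\in Y_0$ the next
state is drawn from the probability $\lambda(y)$. For $x\in Y^\Nat$ Demon pays
$\pi(x):=\psi(o(x_0),o(x_1),\dots)$, where $o$ is an observation and
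$\psi:\Nat^\Nat\to[0,1]$ is Borel. This includes discounted, limsup and mean
payoffs for a bounded Borel reward, after rescaling: record the time $n$ in the
state, and observe the reward up to $2^{-n}$ (for discounting, up to an
arbitrarily small uniform error).

We express what a player can guarantee through sub- and supermartingales. For
$f:Y\to[0,1]$ let $I_yf$ be $\sup_{R(y)}f$, $\inf_{R(y)}f$ or
$\int f\,d\lambda(y)$, according as $y$ is in $Y_A$, $Y_D$ or $Y_0$. In the last
case $f$ is required to be Borel. A \emph{certificate for Angel} is a map $u$
from nonempty finite sequences of states to $[0,1]$ such that
\[
u(h)\leq I_y\bigl(z\mapsto u(hz)\bigr),\qquad
\limsup_nu(x_0\dots x_n)\leq\pi(x)
\]
for all $h$ with last state $y$ and all $x\in Y^\Nat$. So Angel can keep $u$
from falling, up to arbitrarily small losses, Demon cannot lower it, and chance
does not lower it on average. A \emph{certificate for Demon} satisfies the two
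reverse inequalities. The use of thresholds in the next proof is due to
Martin~\cite{Martin98}.

\begin{theorem}\label{value}
For each state $y$ we have $\sup_uu(y)=\inf_ww(y)$, where $u$ and $w$ range over
the certificates for Angel and for Demon. This common value is a universally
measurable function of $y$.
\end{theorem}
\begin{proof}
1. If $u(h)>w(h)+\delta$ with $\delta>0$, then $u(hz)>w(hz)+\delta$ for some
$z$. Repeating this yields a play $x$ with $\pi(x)\geq\pi(x)+\delta$. Hence
$u\leq w$.

2. Form an arena on $Y\times Q$. Moves along $R$ keep the second component; this
relation is a countable union of copies of $R$, hence grid-free. For
$y\in Y_0$ use the measure $\lambda(y)\otimes\rho$ and
\[
N(y,q):=\Bigl\{A\subseteq Y\times Q\text{ Borel}\Bigm|
  \textstyle\int f_A\,d\lambda(y)\geq q\Bigr\}.
\]
The pair $(o(y),q)$ is observed, and Angel wins $(x_n,q_n)_n$ iff
$\limsup_nq_n\leq\pi(x)$. Fix an enumeration of $Q$, let $\varepsilon>0$, and
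put $\varepsilon_n:=2^{-n}\varepsilon$.

3. Let $(y,q)\in\WinA$. Following a winning strategy, we attach thresholds $q_h$
to certain sequences $h=x_0\dots x_n$, starting with $q_y:=q$. If $x_n\in Y_A$,
the successor chosen by the strategy inherits $q_h$. If $x_n\in Y_D$, all
successors in $R(x_n)$ do. If $x_n\in Y_0$ and the strategy offers $A$, then
$q_{hz}$ is the first $r$ with $(z,r)\in A$ and
$r\geq f_A(z)-\varepsilon_{n+1}$; when there is none, $f_A(z)=0$.

Put $u(h):=\max(0,q_h-\varepsilon_n)$, and $u(h):=0$ if $h$ has no threshold. In
the third case $u(hz)$ is Borel in $z$ and at least $f_A(z)-\varepsilon_n$, so
the first inequality for a certificate holds in all cases. Along a play, either
$u$ is eventually $0$, or the thresholds form a play won by Angel. Thus $u$ is
a certificate with $u(y)\geq q-\varepsilon$.

4. Let $(y,q)\in\WinD$, and proceed symmetrically. If Demon offers $B$ at $h$,
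then $\int f_{B^c}\,d\lambda(x_n)<q_h$. Let $q_{hz}$ be the first $r$ with
$f_{B^c}(z)<r\leq f_{B^c}(z)+\varepsilon_{n+1}$. Then $(z,r)\in B$; when there
is no such $r$, $f_{B^c}(z)=1$. Put $w(h):=\min(1,q_h+\varepsilon_n)$, and
$w(h):=1$ if $h$ has no threshold. Since $w(hz)\leq f_{B^c}(z)+\varepsilon_n$,
we obtain a certificate with $w(y)\leq q+\varepsilon$.

5. By Theorem~\ref{determinacy}, each $(y,q)$ falls under step 3 or step 4.
Together with step 1 this gives $\sup_uu(y)=\inf_ww(y)=f_{\WinA}(y)$, and
$f_{\WinA}$ is universally measurable.
\end{proof}

\section{Logic Without t-Measurability}
\label{sec:logic}

\subsection{Fixed Points on Two Levels}
Fix a space $S$ and countably many Borel relations
$\kappa_a\subseteq S\times\Sub(S)$. As in~\cite{DSW,DST}, there are state
formulas $\varphi$ and measure formulas $\psi$:
\begin{align*}
\varphi&::=X\ \mid\ F(\varphi_1,\dots,\varphi_k)\ \mid\ \dia_a\psi\ \mid\
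  \square_a\psi\ \mid\ \lfp X.\varphi\ \mid\ \gfp X.\varphi,\\
\psi&::=\Xi\ \mid\ F(\psi_1,\dots,\psi_k)\ \mid\ \E\varphi.
\end{align*}
Here $X$ and $\Xi$ are variables, and $F:[0,1]^k\to[0,1]$ is any monotone Borel
map. Thus we have minimum and maximum, products, the {\L}ukasiewicz connectives
and the discontinuous tests ``$>q$'' and ``$\geq q$'' at our disposal.

A \emph{valuation} assigns maps $S\to[0,1]$ and $\Sub(S)\to[0,1]$ to the two
kinds of variables. Connectives are interpreted pointwise, and
\[
\sem{\dia_a\psi}(s):=\sup_{\nu\in\kappa_a(s)}\sem\psi(\nu),\qquad
\sem{\square_a\psi}(s):=\inf_{\nu\in\kappa_a(s)}\sem\psi(\nu),\qquad
\sem{\E\varphi}(\nu):=\int\sem\varphi\,d\nu.
\]
The binders denote least and greatest fixed points in the complete lattice of
\emph{all} maps $S\to[0,1]$. At this point the integrand is not known to be
measurable. We therefore define $\sem\cdot_*$ with the lower integral and
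$\sem\cdot^*$ with the upper integral.

The link to games is the standard evaluation game. Let $t$ be a closed term
built from monotone operators $O$ on the subsets of a set, variables, $\lfp$
and $\gfp$, each variable being bound only once. Positions are pairs of a
subterm and a point. At $(O(t_1,\dots,t_k),z)$ the first player picks sets with
$z\in O(Z_1,\dots,Z_k)$, and the second one picks a position $(t_i,z')$ with
$z'\in Z_i$. From a binder or its variable the play moves to the body of the
binder. The first player wins an infinite play iff the outermost variable
visited infinitely often is bound by $\gfp$. The \emph{adequacy theorem} says
that the first player has a winning strategy from $(t,z)$ iff $z$ belongs to
the value of $t$, see~\cite{CKP,BKMP}.

\begin{theorem}\label{logic}
These conditions are equivalent, and they hold for every Borel NLMP.
\begin{enumerate}
\item Each $\kappa_a$ is grid-free.
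\item For each formula $\chi$ and each universally measurable valuation,
  $\sem\chi_*=\sem\chi^*$, and this function is universally measurable.
\end{enumerate}
\end{theorem}
\begin{proof}
0. A Borel NLMP satisfies (1) by Proposition~\ref{hit}. Applying (2) to
$\dia_a\Xi$ and indicator functions gives (1) by Theorem~\ref{selection}. Now
assume (1).

1. We translate $\chi$ into terms $t_*$ and $t^*$ over subsets of $S\times Q$
and $\Sub(S)\times Q$, using these monotone operators:
\begin{align*}
F^\sharp(Z_1,\dots,Z_k)&:=\hyp F(f_{Z_1},\dots,f_{Z_k}),\\
\dia_a^\sharp Z&:=\{(s,q)\mid(\nu,q)\in Z\text{ for some }\nu\in\kappa_a(s)\},\\
\square_a^\sharp Z&:=\{(s,q)\mid(\nu,q)\in Z\text{ for all }\nu\in\kappa_a(s)\},\\
\E_*Z&:=\{(\nu,q)\mid\textstyle\int f_A\,d\nu>q
  \text{ for some Borel }A\subseteq Z\},\\
\E^*Z&:=\{(\nu,q)\mid\textstyle\int f_A\,d\nu>q
  \text{ for all Borel }A\supseteq Z\}.
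\end{align*}
Write $J:=\mathrm{id}^\sharp$, so that $JZ=\hyp f_Z$. Replace $F$ by $F^\sharp$,
$\dia_a$ by $\dia_a^\sharp$, and $\square_a$ by $J\square_a^\sharp$. Replace a
bound variable $X$ by $JX$, and a free variable with value $f$ by the constant
$\hyp f$. Finally, $\E$ becomes $\E_*$ in $t_*$ and $\E^*$ in $t^*$.

The values of $t_*$ and $t^*$ are $\hyp\sem\chi_*$ and $\hyp\sem\chi^*$. This
follows by induction, a set $Z$ assigned to a bound variable corresponding to
the function $f_Z$. For $\square_a$ note that an infimum exceeds $q$ iff all its
terms exceed some $r>q$ in $Q$. For $\E^*$ note that an upper integral is
attained by a Borel majorant. For the binders, the fixed points of
$Z\mapsto\hyp T(f_Z)$ are exactly the sets $\hyp f$ with $T(f)=f$, and $\hyp$ is
an order embedding.

2. The two terms have the same shape. The positions of their evaluation games
form a finite sum of copies of $S\times Q$ and $\Sub(S)\times Q$, which we make
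an arena. Positions for $\dia_a^\sharp$ belong to Angel and positions for
$\square_a^\sharp$ to Demon. Their owner moves from $(s,q)$ to some $(\nu,q)$
with $\nu\in\kappa_a(s)$, in the copy for the immediate subterm. Binders and
bound variables belong to Angel and have one successor. The relation so
obtained is a countable union of copies of the $\kappa_a$ and graphs of Borel
maps, hence it is grid-free.

All other positions $y=(O(t_1,\dots,t_k),z)$ belong to $Y_0$. A Borel set is in
$N(y)$ iff its traces $Z_i$ on the copies for the $t_i$ satisfy
$z\in O(Z_1,\dots,Z_k)$. This is unambiguous, because $\E_*$ and $\E^*$ agree on
Borel sets. For $F^\sharp$ only those countably many positions of the $t_i$
matter which have the same state or measure as $z$, and $\lambda(y)$ charges
each of them by means of $\rho$. For $\E$ at $(\nu,q)$ take
$\lambda(y):=\nu\otimes\rho$ on the copy for $t_1$. For a constant take
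$\lambda(y):=0$. Then (N1) holds. So does (N2), in the case of constants because
the valuation is universally measurable. We observe the current subterm, and
$W$ is the Borel winning condition of the evaluation game.

3. Angel's game is equivalent to the evaluation game for $t_*$. Indeed, the
first player loses nothing by offering a singleton at $\dia_a^\sharp$, exactly
the set of successors at $\square_a^\sharp$, countable sets at $F^\sharp$, and a
Borel set at $\E_*$.

Now dualize $t^*$ by interchanging $\lfp$ and $\gfp$ and replacing each operator
$O$ by $(Z_i)_i\mapsto O((Z_i^c)_i)^c$. This complements its value. The dual of
$\E^*$ holds of $Z$ at a position $y$ iff $Z$ contains a Borel set from
$\partial N(y)$. So, for the same reasons as before, Demon's game is equivalent
to the evaluation game for the dual term, with Demon as first player.

By adequacy, the traces of $\WinA$ and $\WinD$ on the copy for the whole term
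are $\hyp\sem\chi_*$ and the complement of $\hyp\sem\chi^*$. The claim follows
from Theorem~\ref{determinacy}.
\end{proof}

Hence we may drop the stars. All integrals in the semantic clauses are ordinary
ones, each state formula defines a monotone map $\U(S)\to\U(S)$ in each of its
state variables, and the extremal fixed points of this map exist in $\U(S)$.

\subsection{Game Logic}
Games are built from actions $a$ and tests $e?$ with $e\in\U(S)$ by composition,
choice, dualization and iteration. We take Parikh's clauses~\cite{Parikh} in
their real-valued form (compare~\cite{MM}); they differ from the additive
treatment of choice and iteration in~\cite{Doberkat}.

\begin{corollary}\label{gamelogic}
Over a Borel NLMP, these clauses define for each game $\gamma$ a monotone map
$\sem\gamma:\U(S)\to\U(S)$:
\begin{align*}
\sem ag(s)&=\sup_{\nu\in\kappa_a(s)}\textstyle\int g\,d\nu, &
\sem{e?}g&=\min(e,g),\\
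\sem{\gamma;\gamma'}g&=\sem\gamma(\sem{\gamma'}g), &
\sem{\gamma\cup\gamma'}g&=\max(\sem\gamma g,\sem{\gamma'}g),\\
\sem{\gamma^d}g&=1-\sem\gamma(1-g), &
\sem{\gamma^*}g&=\text{the least $f\in\U(S)$ with }f=\max(g,\sem\gamma f).
\end{align*}
\end{corollary}
\begin{proof}
By induction, both $\sem\gamma$ and $\sem{\gamma^d}$ are given by formulas with
a free variable $X$ for $g$. For $a$ these are $\dia_a\E X$ and
$\square_a\min(1,\Xi+\E X)$, where $\Xi$ has the value $\nu\mapsto1-\nu(S)$.
Tests use free variables with the values $e$ and $1-e$. Composition is
substitution, choice and its dual are $\max$ and $\min$, and iteration and its
dual are given by $\lfp$ and $\gfp$. Apply Theorem~\ref{logic}.
\end{proof}

In particular, the validity set $\{s\mid\sem\gamma1_A(s)>q\}$ of a formula
$\langle\gamma\rangle_qA$ is universally measurable whenever $A$ is, so these
modalities may be nested and used in tests.

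\subsection{Recovering t-Measurability}
An uncountable kernel is never t-measurable~\cite{DST}. But once an initial
distribution is given, the logic sees only a t-measurable part of it.

\begin{theorem}\label{prune}
Let a Borel NLMP on $S$, a measure $\mu$ on $S$, countably many state formulas
and a universally measurable valuation be given. Then there are a $\mu$-conull
Borel set $S_0\subseteq S$ and an image-countable Borel NLMP with kernels
$\kappa'_a\subseteq\kappa_a$ such that
\begin{enumerate}
\item each $\fil{\kappa'_a}$ is t-measurable;
\item for $s\in S_0$, each $\nu\in\kappa'_a(s)$ is concentrated on $S_0$;
\item at each point of $S_0$, each of the formulas has the same value in both
  processes.
\end{enumerate}
\end{theorem}
\begin{proof}
For each formula take the arena from the proof of Theorem~\ref{logic}, with the
well-orderings provided by Theorem~\ref{determinacy}. Fixing a subterm and a
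threshold $q$, these restrict to countably many well-orderings of $\Sub(S)$.
Extend them to the sum $S\uplus\Sub(S)$, and pair each of them with each
$\kappa_a$. Apply Corollary~\ref{closing} on this sum, with $\lambda(s):=0$ and
$\lambda(\nu):=\nu$. From the resulting $G$ and $r_k$ define
\[
S_0:=G\cap S,\qquad \kappa'_a(s):=\kappa_a(s)\cap\{r_k(s)\mid k\in\Nat\}.
\]
These relations are Borel and hit-measurable, and (2) holds since $G$ is
absorbing and closed under the $r_k$. We have $\kappa'_a(s)\subseteq H_q$ iff
for each $k$ either $r_k(s)\notin\kappa_a(s)$ or $(r_k(s),q)\in H$. This is a
Borel condition, which gives~(1).

Consider the positions whose state or measure lies in $G$, with the moves
permitted by the $\kappa'_a$. They form a pruning of the arena for $\kappa$
which respects its well-orderings. They also form a pruning of the arena for
$\kappa'$, which deletes no move from these positions and so respects every
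well-ordering. By Theorem~\ref{determinacy} the winning regions of the two
arenas agree on these positions. This is~(3).
\end{proof}

\section{Where the Boundaries Are}
\label{sec:limits}

One might hope that every t-measurable effectivity function could serve at the
states of $Y_0$, without (N1). This fails in ZFC, already for the objective of
not getting stuck.

\begin{example}
Let $\mathrm{LO}$ be the space of linear orders on $\Nat$. For a Borel set
$B\subseteq\mathrm{LO}$, let $B^*$ be the set of orders $L$ such that
$gL\in B$ for comeager many permutations $g$ of $\Nat$. By Vaught~\cite{Vaught},
$B^*$ is defined by a sentence of $L_{\omega_1\omega}$ whose quantifier rank has
a countable bound depending only on the Borel rank of $B$. By Karp~\cite{Karp},
if $\alpha=\omega^\alpha$ and $L$ has a least element, the orders $\alpha$ and
$\alpha\cdot L$ agree on all sentences of quantifier rank below $\alpha$. Let
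$\alpha,\beta$ range over the countable ordinals of this kind, and note that
$\alpha\cdot\beta=\beta$ for $\alpha<\beta$. Put
\[
\mathcal F:=\{B\mid\alpha\in B^*\text{ for all sufficiently large }\alpha\}.
\]
This family is upper closed. For all $\alpha$ beyond a bound which depends only
on the rank of $B$,
\[
B\in\mathcal F\iff\alpha\in B^*\iff\alpha\cdot(1+\mathbb Q)\in B^*.
\]
One $\alpha$ serves all sections of a Borel set
$H\subseteq\mathrm{LO}\times[0,1]$. Hence $\{q\mid H_q\in\mathcal F\}$ is Borel
by~\cite[16.1]{Kechris}. So the constant effectivity function with the value
$\{D\mid\{L\mid\delta_L\in D\}\in\mathcal F\}$ is t-measurable.

The equivalences also show that each member of $\mathcal F$, and each member of
$\partial\mathcal F$, contains both a well-order and an ill-founded order. Let
an order $L$ be selected through $\mathcal F$, and let Angel then produce an
infinite descending sequence in $L$, one number at a time. Whoever has to offer
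the set at the first step loses. Thus the initial state is in neither winning
region.
\end{example}

Next we see that hit-measurability does not suffice without a Borel graph.

\begin{example}
Assume the continuum hypothesis. Enumerate in type $\omega_1$ the points
$s_\alpha$ of $\Cantor$, its uncountable Borel subsets $B_\alpha$, and the
points $z_\alpha$ of an uncountable universally null set $Z$. Let
$M\subseteq\Cantor$ be arbitrary. Each $B_\beta\setminus Z$ is uncountable, so we
can choose pairwise distinct points $x_{\alpha\beta}\in B_\beta\setminus Z$ for
$\beta\leq\alpha<\omega_1$. Let $R(s_\alpha)$ consist of all $x_{\alpha\beta}$
with $\beta\leq\alpha$, together with $z_\alpha$ in case $s_\alpha\in M$.

For Borel $B$, the set $\dia_RB$ is countable if $B$ is, and cocountable
otherwise. So $\kappa(s):=\{\delta_x\mid x\in R(s)\}$ is an image-countable
nondeterministic kernel. If $X$ has the universally measurable value $1_Z$,
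then $\dia\E X$ has the value $1_M$.
\end{example}

Finally, grids can do harm even when all data are Borel, and objectives cannot
be allowed to depend on the states in an arbitrary Borel way.

\begin{example}
In the constructible universe there is a Borel set
$C\subseteq(\Nat^\Nat)^3$ for which
$M:=\{x\mid\exists y\,\forall z\ (x,y,z)\in C\}$ is not universally
measurable~\cite[5A]{Moschovakis}. Starting from $x$, Angel picks $y$, Demon
picks $z$, and then the play idles. Angel wins iff $(x,y,z)\in C$, so she wins
exactly from $M$.

If the states record all choices made so far, membership in $C$ can be
observed, and only grid-freeness is violated. If they record just the stage and
the last choice, the relation is hit-measurable and the objective is a Borel
set of plays, but it is not given through countably many observations.
\end{example}

\section{Conclusions \& Further Work}
\label{sec:concl}

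Hit-measurability was introduced to make one modal step meaningful. For Borel
transition relations it turns out to control arbitrarily nested fixed points
and infinite games as well, because it excludes grids. The boundary between
NLMPs and t-measurable effectivity functions found in~\cite{DST} remains, but by
Theorem~\ref{prune} countably many formulas and one initial distribution cannot
detect it.

Our strategies and certificates offer Borel sets and integrate Borel functions
at each step, but we do not claim that they depend measurably on the history.
We do not know whether universally measurable strategies always exist. The
first case to settle is this: if $R$ is Borel and grid-free and $Z$ is
universally measurable, does $R\cap(S\times Z)$ have a universally measurable
selector?

Theorem~\ref{selection} characterizes the Borel relations which preserve
universal measurability. It would be interesting to know whether these are also
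the ones which preserve Borel sets, that is, whether Proposition~\ref{hit} has a
converse for Borel relations. This would be a full analogue of Purves's theorem
for stochastic nondeterminism.

\end{document}
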